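\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\d}{{\rm d}}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vr}{\mathcal{VR}}
\newcommand{\avr}{\mathcal{AVR}}
\newcommand{\diam}{{\rm diam}}

\begin{document}

\title[Rigidity of commensurating homomorphisms]{A short proof of the rigidity of commensurating homomorphisms, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
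Antol\'in, Minasyan and Sisto proved that a homomorphism preserving the commensurability classes of loxodromic WPD elements is a conjugation, up to an error in a finite subgroup. We give a short proof of this theorem, using only elementary hyperbolic geometry and the translates of a single axis. The action is not required to be cobounded.

We also give short deductions of its two main applications: $Out(G)$ is residually finite if $G$ is virtually compact special or virtually a compact $3$-manifold group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Elements $g,h$ of a group $G$ are called \emph{commensurable}, written $g\approx h$, if a non-zero power of $g$ is conjugate in $G$ to a non-zero power of $h$. A homomorphism $\phi$ from a subgroup of $G$ to $G$ is \emph{commensurating} if $\phi(h)\approx h$ for all $h$. Basic examples are the \emph{pointwise inner} automorphisms, which send every element to a conjugate and form a group $Aut_{pi}(G)$. These matter because of Grossman's theorem \cite{Gr}: $Out(G)$ is residually finite whenever $G$ is finitely generated, $Aut_{pi}(G)=Inn(G)$, and $G$ is \emph{conjugacy separable}, meaning that non-conjugate elements stay non-conjugate in some finite quotient.

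Our aim is a short proof of the main theorem of Antol\'in, Minasyan and Sisto on commensurating homomorphisms \cite[Theorem 7.1]{AMS}. Let $G$ act by isometries on a hyperbolic space, and let $\cL$ be the set of loxodromic WPD elements of $G$. A subgroup is \emph{non-elementary} if it is not virtually cyclic. If $H\leqslant G$ is non-elementary and meets $\cL$, then there is a largest finite subgroup of $G$ normalized by $H$, denoted $E_G(H)$; see Lemma~\ref{lem:radical}.

\begin{thm}\label{thm:main}
Let $G$ act by isometries on a hyperbolic space, and let $H\leqslant G$ be non-elementary with $H\cap\cL\neq\emptyset$. Let $\phi\colon H\to G$ be a homomorphism with $\phi(h)\approx h$ for all $h\in H\cap \cL$. Then there are $w\in G$ and a map $\e\colon H\to E_G(H)$ such that
\[\phi(h)=w\,h\,\e(h)\,w^{-1}\quad\text{for all }h\in H.\]
The map $\e$ is a homomorphism on $C_H(E_G(H))$. If $\phi(H)=H$, then $w$ normalizes $HE_G(H)$.
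\end{thm}

In \cite{AMS} the action is also assumed to be cobounded. By \cite[Theorem 1.2]{Os}, a group is \emph{acylindrically hyperbolic} exactly when it is non-elementary and has an action on a hyperbolic space with $\cL\ne\emptyset$. The case $H=G$ therefore gives \cite[Theorem 7.5]{AMS}:

\begin{cor}\label{cor:end}
An endomorphism of an acylindrically hyperbolic group $G$ is commensurating if and only if it has the form given in Theorem~\ref{thm:main} with $H=G$. In particular, if $E_G(G)=\{1\}$ then all commensurating endomorphisms of $G$ are inner, and $Aut_{pi}(G)=Inn(G)$.
\end{cor}

For relatively hyperbolic groups these results are due to Minasyan and Osin \cite{MO}. Bogopolski and Ventura \cite{BV} independently treated pointwise inner endomorphisms of torsion-free hyperbolic groups. The proof in \cite{AMS} adapts that of \cite{MO} and occupies Sections 3--7 of that paper. It enlarges families of hyperbolically embedded subgroups, studies components of paths in relative Cayley graphs, and builds a generating set of $C_H(E_G(H))$ out of so-called special elements, on which $\phi$ is then computed. We know of no other proof in this generality, and recent work such as \cite{MSV} quotes the theorem from \cite{AMS}. Our proof needs none of these three tools.

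We also reprove the principal applications, \cite[Theorems 1.1 and 1.3]{AMS}. Let $\vr$ be the class of retracts of finite index subgroups of finitely generated right angled Artin groups. Let $\avr$ be the class of groups with a finite index subgroup in $\vr$; it contains all virtually compact special groups \cite{HW}.

\begin{thm}\label{thm:avr}
Groups in $\avr$ have residually finite outer automorphism groups.
\end{thm}

\begin{thm}\label{thm:3man}
If a finite index subgroup of $G$ is the fundamental group of a compact $3$-manifold, then $Out(G)$ is residually finite.
\end{thm}

\subsection{Outline of the proof}
Fix one element $a\in H\cap\cL$, and let $E$ be the maximal virtually cyclic subgroup containing it. Think of the cosets $xE$ as the translates of the axis of $a$. After a conjugation, $\phi$ sends a power of $a$ to a power of $a$. The theorem then amounts to finding $w\in G$ with
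\[wxE=\phi(x)E\quad\text{for all }x\in H.\]
Two distinct cosets have finite common stabilizer, so it is enough to solve finitely many of these equations at a time, say for $x_1,\dots,x_k$. To do so, we apply the hypothesis to the single element
\[u=(x_1a^{n}x_1^{-1})(x_2a^{2n}x_2^{-1})\cdots(x_ka^{kn}x_k^{-1})\]
for a suitable large $n$. The axes of $u$ and $\phi(u)$ are broken geodesics with long sides. An element conjugating a power of $u$ to a power of $\phi(u)$ must match their corners, and the side lengths determine which corner goes where. Up to a power of $\phi(u)$, this element solves all $k$ equations.

Several ingredients are old. Bounded overlap of axes, and the comparison of products of large powers through their exponents, go back to Bestvina and Fujiwara \cite{BF}. Testing $\phi$ on such products, with three factors to exclude a reversal of orientation, is done in \cite[Section 4]{MO} and \cite[Sections 5 and 6]{AMS}. Versions of Proposition~\ref{prop:wpd} appear in \cite{Si} and \cite[Theorem 4.6]{AMS}, and related results on simultaneous conjugacy and test words appear in \cite{BV,Bo}. The simplification comes from using arbitrarily many conjugates of one element in a single product, and from finding $w$ by a finite intersection argument on $G/E$.

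Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prelim}--\ref{sec:main}. It relies only on the Morse lemma, the local-to-global principle, and the basic facts about one WPD element recalled in Subsection~\ref{ss:wpd}. The remaining sections contain the applications. As in \cite{AMS}, these use published results on conjugacy separability and on the structure of the groups concerned. No result of \cite{AMS} is assumed anywhere.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
In Sections~\ref{sec:prelim}--\ref{sec:main}, the group $G$ acts by isometries on a geodesic $\delta$-hyperbolic space $(\cS,\d)$ with base point $o$. We put $|g|=\d(o,go)$ and write $\cN_r(\cdot)$ for closed $r$-neighborhoods. A path is a \emph{$(\lambda,c)$-quasi-geodesic} if each subpath $q$, with endpoints $q_\pm$, has length $\ell(q)\le\lambda\d(q_-,q_+)+c$.

\subsection{Hyperbolic spaces}
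We choose $\delta$ so that geodesics $[z,x]$ and $[z,y]$ stay $\delta$-close up to distance $(x|y)_z=\frac12(\d(z,x)+\d(z,y)-\d(x,y))$ from $z$.

\begin{lem}\label{lem:morse}
For all $\lambda,c$ there is $\kappa$ with the following property. Let $r\ge 0$, and let $p,q$ be $(\lambda,c)$-quasi-geodesics with $\d(p_\pm,q_\pm)\le r$. Then each point of $p$ at distance more than $r+\kappa$ from both ends of $p$ lies in $\cN_\kappa(q)$. In particular, $p\subseteq\cN_{2r+\kappa}(q)$.
\end{lem}

\begin{proof}
By the Morse lemma \cite[III.H.1.7]{BH}, $p$ and $q$ are within Hausdorff distance $\kappa_0=\kappa_0(\delta,\lambda,c)$ of geodesics with the same ends. Geodesic quadrilaterals are $2\delta$-slim, so $\kappa=2\kappa_0+2\delta$ works.
\end{proof}

\begin{lem}\label{lem:local}
For every $C$ there are $\lambda,c,\ell_0$ such that any concatenation of geodesics $[z_{j-1},z_j]$ of lengths at least $\ell_0$, with $(z_{j-1}|z_{j+1})_{z_j}\le C$ for all $j$, is a $(\lambda,c)$-quasi-geodesic.
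\end{lem}

\begin{proof}
Two consecutive segments form a $(1,2C)$-quasi-geodesic, so this is the local-to-global principle \cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP}.
\end{proof}

\subsection{Loxodromic WPD elements}\label{ss:wpd}
An element $a\in G$ is \emph{loxodromic} if $t\mapsto a^to$ is a quasi-isometric embedding of $\Z$. By the Morse lemma the sequence $(|a^t|)_{t\ge0}$ is then additive up to a bounded error. Hence there is $\tau>0$ with
\begin{equation}\label{eq:tau}
|a^t|=\tau|t|+O(1)\qquad(t\in\Z).
\end{equation}
The element $a$ is \emph{WPD} if for every $r$ there is $N\in\N$ such that only finitely many elements of $G$ move both $o$ and $a^No$ by at most $r$. By the triangle inequality, this does not depend on $o$.

The set $\cL$ of loxodromic WPD elements is invariant under conjugation. We use the following standard facts \cite[Lemmas 6.4, 6.5 and Corollary 6.6]{DGO}. If $a\in\cL$, then all non-zero powers of $a$ lie in $\cL$, and $\gen a$ has finite index in the subgroup
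\[E_G(a)=\{g\in G\mid ga^sg^{-1}=a^t\text{ for some }s,t\in\Z\setminus\{0\}\}.\]
Clearly $E_G(a^s)=E_G(a)$ for $s\neq0$. So, after passing to a power of $a$, we can always arrange that $\gen a\lhd E_G(a)$.

The next two lemmas are also well known (cf.\ \cite[Proposition 6]{BF}, \cite[Section 6]{DGO} and \cite[Lemma 5.6]{AMS}). We include the proofs.

\begin{lem}\label{lem:overlap}
Let $a\in\cL$ and $E=E_G(a)$. There is a function $R$ such that, for all distinct cosets $X,Y\in G/E$:
\begin{itemize}
\item[(a)] $\diam\big(\cN_r(Xo)\cap\cN_r(Yo)\big)\le R(r)$ for every $r\ge0$;
\item[(b)] only finitely many elements of $G$ fix both $X$ and $Y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that the intersection contains two distant points. The set $Eo$ lies in a bounded neighborhood of $\gen ao$. So, after translating and increasing $r$, we may assume that $X=E$, $Y=gE$, $\d(o,go)\le r$ and $\d(a^io,ga^{\eta j}o)\le r$, where $i,j\ge0$ and $\eta=\pm1$. We must bound $i$ in terms of $r$.

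By Lemma~\ref{lem:morse}, each $a^to$ with $0\le t\le i$ is at bounded distance from some $ga^{\eta s}o$ with $s\ge0$. Comparing distances to $o$ and using \eqref{eq:tau}, we see that $|t-s|$ is bounded too. Thus $b=ga^\eta g^{-1}$ satisfies
\[\d(a^to,b^to)\le r'\qquad(0\le t\le i),\]
where $r'$ depends only on $r$. Let $N$ be given by the WPD condition for $2r'$. For $0\le t\le i-N$, the element $a^{-t}b^t$ moves $o$ by at most $r'$, and it moves $a^No$ by at most
\[\d(a^{t+N}o,b^{t+N}o)+\d(b^No,a^No)\le2r'.\]
If $i$ exceeds a bound depending only on $r$, two of these elements coincide. Then $a^s=b^s$ for some $s\ne0$, so $g\in E$, contrary to $X\ne Y$.

(b) If $E\cap gEg^{-1}$ is infinite, then so is its finite index subgroup $\gen a\cap g\gen ag^{-1}$, and therefore $g\in E$.
\end{proof}

\begin{lem}\label{lem:radical}
Let $H\leqslant G$ be non-elementary, $a\in H\cap\cL$ and $E=E_G(a)$. Then $E_G(H):=\bigcap_{h\in H\cap\cL}E_G(h)$ equals $\bigcap_{x\in H}xEx^{-1}$, and it is the largest finite subgroup of $G$ normalized by $H$. It contains the centralizer of every finite index subgroup of $H$.
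\end{lem}

\begin{proof}
An element centralizing a finite index subgroup of $H$ commutes with a non-zero power of each $h\in H\cap\cL$, so it lies in $E_G(H)$. In particular, $E_G(H)$ contains every finite subgroup normalized by $H$. Since $H\not\subseteq E$, Lemma~\ref{lem:overlap}(b) shows that $\bigcap_{x\in H}xEx^{-1}$ is one such subgroup. It contains $E_G(H)$ because $xEx^{-1}=E_G(xax^{-1})$.
\end{proof}

\section{Products of large powers}\label{sec:products}

Fix $a\in\cL$ such that $\gen a$ is normal in $E=E_G(a)$. Thus every element of $E$ conjugates $a$ to $a^{\pm1}$.

\begin{defn}
A \emph{pattern} of period $k\ge2$ is a sequence $b_j=x_ja^{m_j}x_j^{-1}$, $j\in\Z$, where $x_j\in G$ and $m_j\in\Z\setminus\{0\}$ depend only on $j$ modulo $k$, and the cosets $X_j=x_jE$ satisfy $X_j\ne X_{j+1}$ for all $j$.
\end{defn}

Given a pattern and $n\in\N$, define $u$ and $p_j$, $j\in\Z$, by
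\[u=b_1^n\cdots b_k^n,\qquad p_0=1,\qquad p_j=p_{j-1}b_j^n.\]
Then $p_{j+k}=up_j$. Let $L$ be the bi-infinite path made of geodesic \emph{sides} $\sigma_j=[p_{j-1}o,p_jo]$. The \emph{label} of $\sigma_j$ is the coset
\[Y_j=p_{j-1}X_j=p_jX_j.\]
Since $Y_{j+1}=p_jX_{j+1}$, consecutive labels are distinct.

The objects $u,p_j,L,\sigma_j,Y_j$ depend on $n$. Constants, and the threshold implicit in ``for large $n$'', may depend on the patterns, but never on $n$, on indices, or on the elements $g$ considered below.

The ends of $\sigma_j$ are at distance $|x_j|$ from $p_{j-1}x_jo$ and $p_{j-1}x_ja^{nm_j}o$. So Lemma~\ref{lem:morse} and \eqref{eq:tau} give a constant $D$ with
\begin{equation}\label{eq:sides}
\sigma_j\subseteq\cN_D(Y_jo)\qquad\text{and}\qquad\big|\ell(\sigma_j)-\tau|m_j|n\big|\le D.
\end{equation}

\begin{lem}\label{lem:qg}
There are constants $\lambda,c$ such that, for large $n$, the path $L$ is a $(\lambda,c)$-quasi-geodesic and its labels are pairwise distinct.
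\end{lem}

\begin{proof}
The initial segment of $\sigma_{j+1}$ of length $(p_{j-1}o|p_{j+1}o)_{p_jo}$ lies within $D+\delta$ of both $Y_jo$ and $Y_{j+1}o$. Its length is therefore at most $R(D+\delta)$, and Lemma~\ref{lem:local} gives the first claim.

Suppose that $Y_i=Y_j$ with $i<j$. Then both ends of $\sigma_i\cdots\sigma_j$ lie in $\cN_D(Y_io)$, and $Y_io$ is uniformly close to a translate of the quasi-geodesic orbit $\gen ao$. By Lemma~\ref{lem:morse}, this whole path lies in $\cN_{D_1}(Y_io)$ for a constant $D_1\ge D$. As $Y_{i+1}\neq Y_i$, we get $\ell(\sigma_{i+1})\le R(D_1)$, which fails for large $n$.
\end{proof}

Now take a second pattern, with the same $n$, and mark its data with primes. Choose $D,\lambda,c$ to work for both patterns, and let $\kappa$ be given by Lemma~\ref{lem:morse}. The next lemma says that a corner of $L$ can run alongside $L'$ only at a corner of $L'$.

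\begin{lem}\label{lem:corner}
Let $Q=R(D+\kappa)$. For large $n$, if $g\in G$ and $g(\sigma_j\cup\sigma_{j+1})\subseteq\cN_\kappa(L')$, then there is $i\in\Z$ with
\[\{gY_j,gY_{j+1}\}=\{Y'_i,Y'_{i+1}\}\qquad\text{and}\qquad\d(gp_jo,p'_io)\le Q.\]
\end{lem}

\begin{proof}
Let $B$ be the closed ball of radius $2Q+2+\kappa$ about $gp_jo$. A subpath of $L'$ with both ends in $B$ has bounded length, so for large $n$ it contains no whole side. Hence $B\cap L'\subseteq\sigma'_i\cup\sigma'_{i+1}$ for some $i$.

Consider the three points of $g\sigma_j$ at distances $0$, $Q+1$ and $2Q+2$ from $gp_jo$. Each is within $\kappa$ of $\sigma'_i\cup\sigma'_{i+1}$, so two of them are within $\kappa$ of the same side $\sigma'_s$, $s\in\{i,i+1\}$. These two points are more than $Q$ apart and lie within $D+\kappa$ of both $gY_jo$ and $Y'_so$. By Lemma~\ref{lem:overlap}(a), $gY_j=Y'_s$. In the same way $gY_{j+1}\in\{Y'_i,Y'_{i+1}\}$, and the first claim follows because $Y_j\ne Y_{j+1}$.

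Now $gp_jo$ and $p'_io$ both lie in $\cN_D(Y'_io)\cap\cN_D(Y'_{i+1}o)$, which has diameter at most $Q$.
\end{proof}

We use this lemma twice.

\begin{prop}\label{prop:wpd}
For any pattern, $u\in\cL$ for large $n$.
\end{prop}

\begin{proof}
Fix $n$ so large that Lemmas~\ref{lem:qg} and \ref{lem:corner} hold with $L'=L$. The points $u^to=p_{tk}o$ are evenly spaced along the quasi-geodesic $L$, so $u$ is loxodromic.

Given $r$, choose $N\in\N$ so that $\sigma_0\cup\sigma_1$ is at distance more than $r+\kappa$ from $u^{\pm N}o$. Let $q$ be the subpath of $L$ between these two points. If $g$ moves both of them by at most $r$, then $g(\sigma_0\cup\sigma_1)\subseteq\cN_\kappa(q)$ by Lemma~\ref{lem:morse}. By Lemma~\ref{lem:corner}, $g$ sends $\{Y_0,Y_1\}$ to a pair $\{Y_i,Y_{i+1}\}$ with $p_io\in\cN_{Q+\kappa}(q)$. There are finitely many such $i$, since $L$ is a quasi-geodesic. For each of them there are finitely many $g$, by Lemma~\ref{lem:overlap}(b). Conjugating by $u^N$, we obtain the WPD condition with exponent $2N$.
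\end{proof}

\begin{prop}\label{prop:match}
Consider two patterns of period $k\ge3$ with $m_j=jm$ and $m'_j=jm'$ for $1\le j\le k$, where $m,m'\in\Z\setminus\{0\}$. For large $n$, if $gu^sg^{-1}=(u')^t$ with $g\in G$ and $s,t\neq0$, then some $w\in\gen{u'}g$ satisfies $wX_j=X'_j$ for all $j$.
\end{prop}

\begin{proof}
For all $N\in\Z$ we have $\d(gu^{sN}o,(u')^{tN}o)=|g|$. Applying Lemma~\ref{lem:morse} to longer and longer subpaths gives $gL\subseteq\cN_\kappa(L')$. So Lemma~\ref{lem:corner} applies at every corner of $L$.

Since the labels on each path are pairwise distinct, the formula $gY_j=Y'_{\theta(j)}$ defines an injection $\theta\colon\Z\to\Z$ with $|\theta(j+1)-\theta(j)|=1$. Thus $\theta$ is a translation or a reflection. Moreover, the two ends of $g\sigma_j$ are within $Q$ of the two ends of $\sigma'_{\theta(j)}$, so the lengths of these sides differ by at most $2Q$. For large $n$, \eqref{eq:sides} then forces $|m_j|=|m'_{\theta(j)}|$ for all $j$. Taking the minimum over $j$ gives $|m|=|m'|$, and hence $\theta(j)\equiv j\pmod k$. As $k\ge3$, the map $\theta$ is not a reflection, so $\theta(j)=j+ke$ for some $e\in\Z$.

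Put $w=(u')^{-e}g$. Then $wY_j=Y'_j$ and $\d(wp_jo,p'_jo)\le Q$ for all $j$. In terms of $w_j=(p'_j)^{-1}wp_j$, this reads
\[w_{j-1}X_j=X'_j\qquad\text{and}\qquad|w_j|\le Q.\]
Since $w_0=w$, it remains to show that $w_j=w_{j-1}$. We have $(x'_j)^{-1}w_{j-1}x_j\in E$ and $|m_j|=|m'_j|$, so $w_{j-1}b_jw_{j-1}^{-1}=(b'_j)^{\pm1}$. Therefore
\[w_j=(b'_j)^{-n}w_{j-1}b_j^n=(b'_j)^{-n\pm n}\,w_{j-1}.\]
The minus sign would give $|(b'_j)^{2n}|\le2Q$, which fails for large $n$.
\end{proof}

\section{Commensurating homomorphisms}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $a\in H\cap\cL$ with $\gen a\lhd E=E_G(a)$, and put $K=E_G(H)$. To find $w$ and $\e$, we may compose $\phi$ with an inner automorphism of $G$. Since $\phi(a)\approx a$, we may thus assume that $\phi(a^m)=a^{m'}$ with $m,m'\ne0$. We claim that
\begin{equation}\label{eq:E}
x\in E\iff\phi(x)\in E\qquad(x\in H).
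\end{equation}
If $x\in E$, apply $\phi$ to $xa^mx^{-1}=a^{\pm m}$. Conversely, suppose that $x\notin E$ but $\phi(x)a\phi(x)^{-1}=a^\eta$ with $\eta=\pm1$. By Proposition~\ref{prop:wpd}, the element $a^{mn}\cdot xa^{-\eta mn}x^{-1}$ lies in $H\cap\cL$ for large $n$. Its image under $\phi$ is trivial, contrary to the hypothesis. This proves \eqref{eq:E}.

For $x\in H$ let
\[W(x)=\{w\in G\mid wxE=\phi(x)E\}.\]
By \eqref{eq:E}, this set depends only on $xE$. Since $H$ is non-elementary, it meets infinitely many cosets of $E$. Take any $x_1,\dots,x_k\in H$, $k\ge3$, in distinct cosets. By \eqref{eq:E}, the elements $\phi(x_j)$ also lie in distinct cosets, so
\[b_j=x_ja^{jm}x_j^{-1}\quad\text{and}\quad b'_j=\phi(b_j)=\phi(x_j)a^{jm'}\phi(x_j)^{-1}\qquad(1\le j\le k)\]
define two patterns of period $k$. For large $n$ we have $u\in H\cap\cL$ by Proposition~\ref{prop:wpd}, and so $u'=\phi(u)\approx u$. By Proposition~\ref{prop:match}, $W(x_1)\cap\dots\cap W(x_k)\neq\emptyset$.

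Thus the sets $W(x)$ have the finite intersection property. The set $W(x_1)\cap W(x_2)$ is finite by Lemma~\ref{lem:overlap}(b), so some $w$ lies in every $W(x)$. Put $\psi(h)=w^{-1}\phi(h)w$. For all $h,x\in H$,
\[\psi(h)xE=w^{-1}\phi(h)\phi(x)E=w^{-1}\phi(hx)E=hxE.\]
Hence $\e(h):=h^{-1}\psi(h)$ lies in $\bigcap_{x\in H}xEx^{-1}$, which is $K$ by Lemma~\ref{lem:radical}. This gives the required formula for $\phi$. Since $\e(gh)=h^{-1}\e(g)h\,\e(h)$, the map $\e$ is a homomorphism on $C_H(K)$.

Finally, return to the original $\phi$, with its corresponding $w$, and suppose that $\phi(H)=H$. The formula gives $(w^{-1}Hw)K=HK$. In particular $w^{-1}Hw$ normalizes $K$, so $H$ normalizes the finite group $wKw^{-1}$. By maximality, $wKw^{-1}=K$. Therefore $w^{-1}(HK)w=(w^{-1}Hw)K=HK$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:end}]
It only remains to check that an endomorphism $\phi$ of the stated form is commensurating. Let $h\in G$. As $E_G(G)$ is finite, $\e(h^i)=\e(h^j)$ for some $i<j$. Then $\phi(h)^{j-i}=\phi(h^j)\phi(h^i)^{-1}=wh^{j-i}w^{-1}$.
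\end{proof}

\section{A criterion for residual finiteness of outer automorphism groups}

Both applications follow from one variant of Grossman's theorem. The commutator map in its last step is taken from \cite[Section 10]{AMS}. Working in the profinite completion lets us avoid the outer automorphism groups of central quotients that are needed there.

\begin{prop}\label{prop:crit}
Let $N$ be a finitely generated normal subgroup of finite index in a group $G$, and let $Z$ be the center of $N$. Suppose that
\begin{itemize}
\item[(a)] every finite index subgroup $M\leqslant N$ is conjugacy separable;
\item[(b)] every such $M$ satisfies $Aut_{pi}(M)=Inn(M)$ and $C_N(M)=Z$;
\item[(c)] some homomorphism from $N$ to a nilpotent group is injective on $Z$.
\end{itemize}
Then $Out(G)$ is residually finite.
\end{prop}

\begin{proof}
It suffices to show that $\alpha\in Aut(G)$ is inner if it induces an inner automorphism modulo each characteristic subgroup of finite index. As $G$ is finitely generated, these subgroups are cofinal among the finite index subgroups. By (a), $G$ embeds in its profinite completion $\widehat G$. By compactness, $\alpha$ is conjugation by some $\gamma\in\widehat G$.

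Let $M$ range over the finite index normal subgroups of $G$ contained in $N$. The closure $\overline M$ in $\widehat G$ is the profinite completion of $M$, and $G\cap\overline M=M$. Write $\gamma=g\mu$ with $g\in G$ and $\mu\in\overline M$. Then $\mu$ normalizes $G$ and $\overline M$, hence $M$. The automorphism it induces on $M$ is pointwise inner by (a), and so inner by (b). Therefore
\begin{equation}\label{eq:gamma}
\gamma\in G\cdot C_{\overline M}(M).
\end{equation}

Using this for $M=N$ and changing $\alpha$ by an inner automorphism, we may assume that $\gamma\in C_{\overline N}(N)$. For $x\in G$, the element $\alpha(x)x^{-1}=\gamma\cdot x\gamma^{-1}x^{-1}$ then lies in $G\cap C_{\overline N}(N)=Z$. For arbitrary $M$, write $\gamma=z\mu$ as in \eqref{eq:gamma}. Then $z=\gamma\mu^{-1}$ lies in $G\cap\overline N=N$ and centralizes $M$, so $z\in Z$ by (b). Thus, modulo any $M$, the automorphism $\alpha$ agrees with conjugation by an element of $Z$.

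Let $x_1,\dots,x_r$ generate $G$. Since $Z$ is abelian and normal in $G$, the map
\[\beta\colon Z\to Z^r,\qquad z\mapsto(zx_iz^{-1}x_i^{-1})_{i=1}^r,\]
to the direct power $Z^r$ is a homomorphism. We have shown that $v=(\alpha(x_i)x_i^{-1})_{i=1}^r$ lies in $\beta(Z)\,(M\cap Z)^r$ for every $M$.

Subgroups of finitely generated nilpotent groups are finitely generated, and they are closed in the profinite topology \cite{Ma}. So, by (c), $Z$ is finitely generated and each of its finite index subgroups contains some $M\cap Z$. Hence $v$ lies in the closure of $\beta(Z)$ in the profinite topology of $Z^r$, which is $\beta(Z)$ itself. If $v=\beta(z)$, then $\alpha$ is conjugation by $z$.
\end{proof}

\section{Outer automorphisms of groups from $\avr$}

The following known fact (cf.\ \cite[Lemma 5.12]{AMS} and \cite[Section 2]{MSV}) is a by-product of Section~\ref{sec:products}.

\begin{lem}\label{lem:cent}
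Let $P$ be a non-trivial normal subgroup of a torsion-free acylindrically hyperbolic group $G$. Then $C_G(u)=\gen u$ for some $u\in P$.
\end{lem}

\begin{proof}
Take an action with $\cL\ne\emptyset$, and let $a,E$ be as in Section~\ref{sec:products}. By Lemma~\ref{lem:radical}, the conjugates of $E$ have trivial intersection, so there is $y\in P\setminus E$. By Proposition~\ref{prop:wpd}, $a^nya^{-n}y^{-1}\in P\cap\cL$ for large $n$. So we may choose $a$ in $P$ from the start.

Take $x_1,x_2,x_3$ in distinct cosets of $E$, and let $u\in P$ be given by the pattern $b_j=x_ja^jx_j^{-1}$, $1\le j\le3$, and a large $n$. If $g$ commutes with $u$, then by Proposition~\ref{prop:match} some $w\in\gen ug$ fixes $x_1E$ and $x_2E$. By Lemma~\ref{lem:overlap}(b), $w$ has finite order. So $w=1$ and $g\in\gen u$.
\end{proof}

We quote two results. First, groups in $\vr$ are conjugacy separable \cite[Corollary 2.1]{Mi}. Second, let $A$ be the right angled Artin group of a finite graph with at least two vertices and connected complement. Then a non-cyclic subgroup of $A$ is acylindrically hyperbolic, unless it is conjugate into the subgroup generated by a proper subset of the vertices \cite[Theorem 2.12]{MO2}. The reduction to irreducible factors below follows \cite[Section 9]{AMS}.

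\begin{proof}[Proof of Theorem~\ref{thm:avr}]
Groups in $\vr$ are finitely generated. The class is closed under passing to finite index subgroups, as one sees by taking preimages under a retraction. So any $G\in\avr$ has a finite index normal subgroup in $\vr$, and this subgroup satisfies condition (a) of Proposition~\ref{prop:crit}. It remains to check (b) and (c) for an arbitrary subgroup $N$ of a finitely generated right angled Artin group.

Embed $N$ in a right angled Artin group $A$ with as few vertices as possible. Write $A=A_0\times A_1\times\dots\times A_l$, where $A_0$ is free abelian and the graph of each other factor has at least two vertices and connected complement. Let $\rho_i$ be the projections, and put $N_i=\rho_i(N)$. Let $i\ge1$. By minimality, $N_i$ does not embed in a right angled Artin group with fewer vertices than $A_i$, and $P_i=N\cap A_i$ is non-trivial. So $N_i$ is torsion-free and acylindrically hyperbolic, and $P_i$ is a non-trivial normal subgroup of it.

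If $M\leqslant N$ has finite index, then $\rho_i(C_N(M))=\{1\}$ for all $i\ge1$, by Lemma~\ref{lem:radical}. Hence $C_N(M)=N\cap A_0$. This group is therefore the center of $N$, and $\rho_0$ is injective on it.

Since $N$ is arbitrary, it only remains to show that every $\alpha\in Aut_{pi}(N)$ is inner. As $\alpha$ preserves all normal subgroups, it induces a pointwise inner automorphism of each $N_i$. This is the identity for $i=0$. For $i\ge1$ it is conjugation by some $w_i\in N_i$, by Corollary~\ref{cor:end}. So $\alpha$ is conjugation by $w=w_1\cdots w_l$.

By Lemma~\ref{lem:cent}, choose $u_i\in P_i$ with $C_{N_i}(u_i)=\gen{u_i}$, and put $u=u_1\cdots u_l\in N$. There is $v\in N$ with $\alpha(u)=vuv^{-1}$. For $i\ge1$, the element $\rho_i(v^{-1}w)\in N_i$ commutes with $u_i$, so it lies in $\gen{u_i}\leqslant N$. Thus $w\in NA_0$. Since $A_0$ is central, $\alpha$ is inner.
\end{proof}

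\section{Outer automorphisms of $3$-manifold groups}

Let $H$ be the fundamental group of a compact orientable $3$-manifold. Then $H$ is conjugacy separable \cite[Theorem 1.3]{HWZ}. By \cite[Theorem 5.6]{MO2}, one of the following holds:
\begin{itemize}
\item[(I)] $H$ is acylindrically hyperbolic and $E_H(H)=\{1\}$;
\item[(II)] there is an infinite cyclic $K\lhd H$ such that $H/K$ virtually embeds in the fundamental group of a compact surface;
\item[(III)] $H$ is virtually polycyclic.
\end{itemize}
We also use that the outer automorphism group of a virtually polycyclic group is linear over $\Z$, and hence residually finite \cite{We}.

\begin{proof}[Proof of Theorem~\ref{thm:3man}]
Passing to a finite cover, we find a finite index subgroup $H\lhd G$ as above. All finite index subgroups of $H$ are of the same kind, so they satisfy condition (a) of Proposition~\ref{prop:crit}. By \cite{We}, we may assume that $G$ is not virtually polycyclic.

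In case (I), take $N=H$. A finite index subgroup $M\leqslant N$ is non-elementary and contains a power of a loxodromic WPD element, so it is acylindrically hyperbolic. Both $C_N(M)$ and $E_M(M)$ centralize finite index subgroups of $N$, so they are trivial by Lemma~\ref{lem:radical}. Now (b) follows from Corollary~\ref{cor:end}, and (c) holds because $Z=\{1\}$.

In case (II), choose a finite index subgroup $N\lhd G$ inside $C_H(K)$ such that $F=N/(N\cap K)$ embeds in the fundamental group of a compact orientable surface. The group $F$ is finitely generated and non-abelian. It is therefore a non-abelian free group or a closed orientable surface group of genus at least $2$. In particular, $F$ is torsion-free, non-elementary and hyperbolic, and its non-trivial elements have cyclic centralizers. Hence $C_N(M)=N\cap K=Z$ for every finite index $M\leqslant N$.

Each such $M$ is a central extension of the same kind as $N$, so for (b) it is enough to show that every $\alpha\in Aut_{pi}(N)$ is inner. By Corollary~\ref{cor:end}, we may assume that $\alpha$ induces the identity on $F$. It fixes $Z$ pointwise. If $g\in N\setminus Z$ and $\alpha(g)=hgh^{-1}$ with $h\in N$, then the images of $g$ and $h$ in $F$ commute, so they generate a cyclic group. As $Z$ is central, $g$ and $h$ commute. Thus $\alpha$ is the identity.

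It remains to check (c). If $F$ is free, then $N\cong Z\times F$ and we project to $Z$. Otherwise, for some $e\in\Z$,
\[N=\Big\langle z,s_1,t_1,\dots,s_q,t_q\ \Big|\ z\text{ is central},\ \prod_{i=1}^q[s_i,t_i]=z^e\Big\rangle,\qquad Z=\gen z.\]
Killing $s_i,t_i$ for $i\ge2$ gives a central extension of $\Z^2$ by $\gen z\cong\Z$, which is nilpotent.

In both cases Proposition~\ref{prop:crit} shows that $Out(G)$ is residually finite.
\end{proof}

\end{document}
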